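\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{eucal}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Qlb}{\bar{\mathbf{Q}}_{\ell}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\tnorm}[2]{\|{#1}\|_{\mathrm{tr},{#2}}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\frob}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\swan}{Swan}
\DeclareMathOperator{\cond}{\mathbf{c}}
\DeclareMathOperator{\mext}{\mathsf{ME}}
\DeclareMathOperator{\mexti}{\mathbf{ME}}
\DeclareMathOperator{\lisse}{\mathsf{L}}
\DeclareMathOperator{\lissei}{\mathbf{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
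\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Counting sheaves using Rankin--Selberg coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{11G20, 11T23, 14F20}

\keywords{Lisse $\ell$-adic sheaves, trace functions, Rankin--Selberg
  $L$-functions, orthogonality relations}

\begin{abstract}
  We give a short proof of the theorem of Fouvry, Kowalski and Michel
  bounding the number of geometrically irreducible $\ell$-adic sheaves
  of weight $0$ and conductor at most $c$ on a curve over a finite
  field $k$. It uses neither the Riemann Hypothesis over finite fields
  nor spherical codes: the coefficients of Rankin--Selberg
  $L$-functions attach to the sheaves vectors which are exactly
  orthogonal. We obtain the bound $|k|^{12c^3}$ for every $k$, in place
  of $O(|k|^{Bc^6})$ for large $k$, and this exponent has the correct
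  order of magnitude. We also give an application to trace norms.
\end{abstract}

\maketitle

\section{Introduction}

One way to bound the size of a family of arithmetic objects is to
represent its members by orthogonal vectors in a space of known
dimension. Dirichlet characters to a fixed modulus are the first
example. For objects of higher rank, the orthogonality at hand is
usually only approximate. One must then estimate the error, and also
determine how many nearly orthogonal vectors the space can hold.

This note concerns $\ell$-adic sheaves on a curve over a finite field.
With bounded rank and ramification, the irreducible ones are finite in
number up to twist. This follows from the Langlands
correspondence~\cite{lafforgue}, and Deligne extended it to higher
dimension (see~\cite{esnault-kerz}). Fouvry, Kowalski and
Michel~\cite{fkm} obtained an explicit bound for curves by means of
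approximate orthogonality. Our aim is to show that exact orthogonality
is available in this problem, so that both of the steps just mentioned
can be dispensed with.

Let $k$ be a finite field and $\ell$ a prime invertible in $k$. Let
$X/k$ be a smooth geometrically connected curve, whose smooth
compactification $Y$ has genus $g$. A constructible $\Qlb$-sheaf $\sF$
on $X$ is a \emph{middle extension} if $\sF\simeq j_*j^*\sF$ for every
dense open set $j:U\hookrightarrow X$ on which it is lisse. Take for
$U$ the largest such set. We call $\sF$ \emph{geometrically
  irreducible} if the corresponding representation of
$\pi_1(U\times\bar{k})$ is irreducible, and \emph{pointwise pure of
  weight $0$} if its Frobenius eigenvalues at the points of $U$ are
algebraic, with all conjugates on the unit circle. Its
\emph{conductor} is
\begin{equation}\label{eq-conductor}
  \cond(\sF)=g+\rank(\sF)+
  \sum_{x\in (Y-U)(\bar{k})}\max(1,\swan_x(\sF)).
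\end{equation}

Following~\cite{fkm}, we write $\mext_X(k)$ for the category of
middle-extension sheaves on $X/k$ with these two properties, and
$\mexti_X(k,c)$ for the set of geometric isomorphism classes of those
with conductor $\leq c$. The main result of that
paper~\cite[Th.~1.1]{fkm} is that there are absolute constants $B>0$
and $C\geq 1$ with
\begin{equation}\label{eq-fkm}
  |\mexti_X(k,c)|\leq C|k|^{Bc^6}\quad\text{ whenever }
  |k|\geq 1265c^9.
\end{equation}
We prove the following stronger statement.

\begin{theorem}\label{th-counting}
  For every finite field $k$, every curve $X/k$ as above and every
  $c\geq 1$, we have
  $$
  |\mexti_X(k,c)|\leq |k|^{12c^3}.
  $$
  In particular, \eqref{eq-fkm} holds with $B=12$ and $C=1$, with no
  condition on $|k|$.
\end{theorem}

\begin{remark}
  (1) A theorem of Yu~\cite{yu} shows that the exponent cannot be
  replaced by $o(c^3)$ in a bound valid for all curves; see
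  Section~\ref{sec-comments}.

  (2) In~\eqref{eq-conductor} every point of $Y-X$ counts as a
  singularity, as in the proof in~\cite{fkm}. The theorem also covers
  the convention where only ramified points count; see again
  Section~\ref{sec-comments}.
\end{remark}

The proof of~\eqref{eq-fkm} in~\cite{fkm} develops an idea credited
there to Deligne and to Venkatesh. By Deligne's Riemann
Hypothesis~\cite{weilii}, the trace functions on $k$ of distinct
sheaves are nearly orthogonal, and the Kabatjanskii--Levenshtein bounds
for spherical codes limit their number. Tao~\cite{tao} gave an
elementary substitute for the second step, using tensor powers and a
lower bound for the rank of a matrix close to the identity (see also
Alon~\cite{alon}). This yields the simplest earlier proof of a
polynomial bound that we know, and it still depends on the Riemann
Hypothesis. So does Deligne's linear independence theorem for trace
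functions~\cite[\S 5]{esnault-kerz}.

Our argument rests on two facts about the $L$-function of
$\sF_1\otimes\check{\sF}_2$, for sheaves lisse on a common open set.
First, its $n$-th coefficient is the inner product of a vector
depending only on $\sF_1$ with a vector depending only on $\sF_2$, in a
space of dimension roughly $|k|^n$. This is seen by expanding an
exponential. Second, the $L$-function is a polynomial of degree
$O(c^3)$ if the sheaves are not geometrically isomorphic, while for
$\sF_1=\sF_2$ positivity prevents it from being a polynomial. Looking
just beyond that degree, we find non-zero vectors which are pairwise
orthogonal. The only substantial inputs are the trace formula and the
Euler--Poincar\'e formula, both of which the earlier proofs also need.
Sections~\ref{sec-series} and~\ref{sec-proof} contain the whole proof.

The ingredients have precedents. The reduction to a fixed open set and
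the estimate for $H^1_c$ follow~\cite{fkm}. The use of positivity goes
back to Rankin. Over number fields, Rankin--Selberg $L$-functions give
approximate orthogonality in the large sieve of Duke and
Kowalski~\cite{dk}, and Brumley, Thorner and Zaman~\cite[Appendix]{btz}
combine them with sphere packing to count cusp forms. Lichtman and
Pascadi~\cite{lp} prove and exploit the fact that Rankin--Selberg
coefficients form positive semi-definite matrices, which is the
analogue of the first fact above. What we add is the observation that,
over a function field, these matrices become diagonal, and that their
rank then bounds the number of sheaves. We have not found this argument
in the literature.

The bound~\eqref{eq-fkm} is applied in~\cite{fkm} to the \emph{trace
  norms} of a function $\varphi:k\to\Cc$. These are defined for
$s\geq 0$ by
$$
\tnorm{\varphi}{s}=\inf\Bigl\{\sum_i|\lambda_i|\cond(\sF_i)^s+
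\sum_{a\in k}|\mu_a|\Bigr\},
$$
the infimum being over all finite decompositions
\begin{equation}\label{eq-decomp}
  \varphi=\sum_i\lambda_it_{\sF_i,k}+
  \sqrt{|k|}\sum_{a\in k}\mu_a\delta_a,
\end{equation}
where $\sF_i\in\mext_{\Aa^1}(k)$ has trace function $t_{\sF_i,k}$ and
$\delta_a$ is the indicator function of $a$. If $|\varphi|\leq 1$, then
$\tnorm{\varphi}{s}\leq\sqrt{|k|}$. It is shown in~\cite{fkm} that this
is sharp up to a factor $O(\log|k|)$ when $s\geq 6$ and $k$ is large.
With Theorem~\ref{th-counting}, the same probabilistic method gives:

\begin{theorem}\label{th-norm}
  For every finite field $k$, there is a function
  $\varphi:k\to\{-1,1\}$ such that
  $\tnorm{\varphi}{s}\geq\frac{1}{8}\sqrt{|k|/\log|k|}$ for all
  $s\geq 5/2$.
\end{theorem}

\subsection*{Notation}

We put $q=|k|$ and let $k_m\subset\bar{k}$ be the extension of $k$ of
degree $m$. We identify $\Qlb$ with $\Cc$ through a fixed isomorphism.
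For a sheaf $\sF$ and a $k_m$-point $x$, we write $t_{\sF,k_m}(x)$ for
the trace of the geometric Frobenius of $k_m$ on the stalk at $x$. The
dual of a lisse sheaf $\sF$ is $\check{\sF}$. For a dense open set
$U\subset Y$, we put $n(U)=|(Y-U)(\bar{k})|$.

\section{Orthogonal vectors from power series}\label{sec-series}

This section involves no geometry. Let $\Omega$ be the disjoint union
of finite sets $\Omega_m$, $m\geq 1$, and put $\deg(x)=m$ for
$x\in\Omega_m$. A \emph{multiset} is a finitely supported function
$e:\Omega\to\{0,1,2,\ldots\}$, and its degree is
$\deg(e)=\sum_x e(x)\deg(x)$. We denote by $M(n)$ the number of
multisets of degree $\leq n$, which is finite. To two functions
$\varphi,\psi:\Omega\to\Cc$ we attach the formal power series
$$
L(\varphi,\psi)=\exp\Bigl(\sum_{x\in\Omega}
\varphi(x)\overline{\psi(x)}\,\frac{T^{\deg(x)}}{\deg(x)}\Bigr)
=\sum_{n\geq 0}a_n(\varphi,\psi)T^n.
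$$

\begin{theorem}[Exact orthogonality]\label{th-ortho}
  Let $d\geq 0$ be an integer and let $(\varphi_i)_{i\in I}$ be
  functions on $\Omega$, none identically zero. Assume that:

  \emph{(a)} for $i\neq j$, the series $L(\varphi_i,\varphi_j)$ is a
  polynomial of degree $\leq d$;

  \emph{(b)} for each $i$, there are $\alpha_i,\beta_i\in\Cc$ such that
  $(1+\alpha_iT+\beta_iT^2)L(\varphi_i,\varphi_i)$ is a polynomial of
  degree $\leq d$.

  Then $|I|\leq M(d+2)$.
\end{theorem}

\begin{proof}
  Write $L(\varphi,\psi)$ as a product over $x\in\Omega$ of
  exponentials, and expand each factor. This gives
  \begin{equation}\label{eq-expansion}
    a_n(\varphi,\psi)=\sum_{\deg(e)=n}\varphi[e]\,\overline{\psi[e]},
    \quad\text{ where }\quad
    \varphi[e]=\prod_{x\in\Omega}
    \frac{\varphi(x)^{e(x)}}{\sqrt{e(x)!\,\deg(x)^{e(x)}}}.
  \end{equation}
  Let $E$ be the set of multisets of degree $d+1$ or $d+2$, and let
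  $v_i=(\varphi_i[e])_{e\in E}\in\Cc^E$. For the standard inner product
  and $i\neq j$, we get from~\eqref{eq-expansion} and~(a) that
  $$
  \langle v_i,v_j\rangle=
  a_{d+1}(\varphi_i,\varphi_j)+a_{d+2}(\varphi_i,\varphi_j)=0.
  $$

  Suppose that $v_i=0$, and write $a_n=a_n(\varphi_i,\varphi_i)$. Then
  $a_{d+1}=a_{d+2}=0$. By~(b) we have
  $a_n+\alpha_ia_{n-1}+\beta_ia_{n-2}=0$ for $n\geq d+3$, so $a_n=0$
  for all $n>d$. By~\eqref{eq-expansion}, this means that
  $\varphi_i[e]=0$ whenever $\deg(e)>d$. But this fails when $e$
  consists of $d+1$ copies of a point where $\varphi_i$ does not
  vanish.

  The vectors $v_i$ are therefore non-zero and pairwise orthogonal, and
  $|I|\leq|E|\leq M(d+2)$.
\end{proof}

We estimate $M(n)$ by Rankin's trick.

\begin{lemma}\label{lm-multisets}
  If $|\Omega_m|\leq Aq^m$ for all $m\geq 1$, then
  $M(n)\leq 4^A(2q)^n$ for all $n\geq 0$.
\end{lemma}

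\begin{proof}
  Let $u=1/(2q)$. By convexity, $(1-t)^{-1}\leq 4^t$ for
  $0\leq t\leq 1/2$. Since $\sum_m|\Omega_m|u^m\leq A$, we obtain
  \[
  M(n)u^n\leq\sum_e u^{\deg(e)}=\prod_{m\geq 1}(1-u^m)^{-|\Omega_m|}
  \leq 4^A.\qedhere
  \]
\end{proof}

\section{Proof of the main result}\label{sec-proof}

Conductors are integers $\geq g+1$, so we may assume that $c$ is an
integer $\geq g+1$. We apply Section~\ref{sec-series} with
$\Omega_m=Y(k_m)$, these sets being regarded as disjoint.

If $Y(k_m)$ contains a point $y$, the Riemann--Roch theorem provides a
non-constant map $Y\times k_m\to\Pp^1$ of degree $\leq g+1$ whose only
pole is $y$. Hence $|Y(k_m)|\leq(g+1)q^m+1\leq(g+2)q^m$ in all cases.
As $4\leq 2q$, Lemma~\ref{lm-multisets} gives
\begin{equation}\label{eq-M}
  M(n)\leq(2q)^{n+g+2}.
\end{equation}

Let $U/k$ be a dense open subset of $X$, and $r\geq 1$ an integer. Let
$\lisse_r(U/k,c)$ be the category of lisse sheaves on $U$ which are
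geometrically irreducible, pointwise pure of weight $0$ and of rank
$\leq r$, and for which the right-hand side of~\eqref{eq-conductor} is
$\leq c$. Let $\lissei_r(U/k,c)$ be the set of their geometric
isomorphism classes. Any such sheaf $\sF$ satisfies
\begin{equation}\label{eq-ramif}
  n(U)\leq c-g-1,\qquad
  \sum_{x\in(Y-U)(\bar{k})}\swan_x(\sF)\leq c-g-1.
\end{equation}

\begin{proposition}[Sheaves on a fixed open set]\label{pr-lisse}
  We have
  $$
  |\lissei_r(U/k,c)|\leq(2q)^{3(c-1)r^2+4}.
  $$
\end{proposition}

Let us first deduce Theorem~\ref{th-counting}. A sheaf in $\mext_X(k)$
of conductor $\leq c$ is the direct image of its restriction to the
largest open set $U$ where it is lisse, and this restriction lies in
$\lisse_c(U/k,c)$. Its class in $\mexti_X(k,c)$ is thus determined by
$U$ and an element of $\lissei_c(U/k,c)$. For each closed point of
$Y-U$, of degree $m$ say, choose a point of $Y(k_m)$ above it. These
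points form a multiset of degree $n(U)$ which determines $U$.
By~\eqref{eq-ramif} and~\eqref{eq-M}, at most
$M(c-g-1)\leq(2q)^{c+1}$ open sets occur. Therefore
$$
|\mexti_X(k,c)|\leq(2q)^{3(c-1)c^2+c+5}\leq(2q)^{3c^3+3}
\leq q^{12c^3}.
$$

For the proof of the proposition, we recall the standard facts that we
need (see~\cite[Ch.~1 and~2]{katz-gkm}, and~\cite[Rapport]{sga} for
the first). Let $\sG$ be a lisse sheaf on $U$. Write
$H^i_c=H^i_c(U\times\bar{k},\sG)$ and $h^i=\dim H^i_c$.

\begin{enumerate}
\item[(i)] Grothendieck's trace formula: with
  $P_i=\det(1-T\frob_k\mid H^i_c)$, we have
  $$
  \exp\Bigl(\sum_{m\geq 1}\frac{T^m}{m}\sum_{x\in U(k_m)}
  t_{\sG,k_m}(x)\Bigr)=\frac{P_1}{P_0P_2}.
  $$
\item[(ii)] The space $H^0_c$ embeds in the invariants of
  $\pi_1(U\times\bar{k})$ on the generic stalk of $\sG$, and $H^2_c$ is
  a Tate twist of the coinvariants.
\item[(iii)] The Euler--Poincar\'e formula of
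  Grothendieck--Ogg--Shafarevich:
  $$
  h^1-h^0-h^2=(2g-2+n(U))\rank(\sG)+
  \sum_{x\in(Y-U)(\bar{k})}\swan_x(\sG).
  $$
\item[(iv)] The Swan conductor $\swan_x(\sG)$ is the sum of the
  $\rank(\sG)$ breaks of $\sG$ at $x$, which are non-negative. Duality
  preserves the breaks, and no break of a tensor product exceeds the
  largest break of the factors.
\end{enumerate}

For $\sF$ lisse on $U$, let $t_{\sF}:\Omega\to\Cc$ be the function
equal to $t_{\sF,k_m}$ on $U(k_m)$ and to $0$ on the rest of $Y(k_m)$,
for each $m$. Put
$$
d=3(c-1)r^2-g\geq 0.
$$

\begin{lemma}[Rankin--Selberg $L$-functions]\label{lm-rs}
  Let $\sF_1$ and $\sF_2$ be in $\lisse_r(U/k,c)$. Then
  $L(t_{\sF_1},t_{\sF_2})=P/Q$, where $P$ and $Q$ are polynomials with
  $\deg(P)\leq d$, $\deg(Q)\leq 2$ and $Q(0)=1$. If $\sF_1$ and $\sF_2$
  are not geometrically isomorphic, we can take $Q=1$.
\end{lemma}

\begin{proof}
  Let $\sG=\sF_1\otimes\check{\sF}_2$. The Frobenius eigenvalues of
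  $\sF_2$ have modulus $1$, so their inverses are their complex
  conjugates, and $t_{\sG}=t_{\sF_1}\overline{t_{\sF_2}}$. By~(i), we
  have $L(t_{\sF_1},t_{\sF_2})=P/Q$ with $P=P_1$ and $Q=P_0P_2$.
  By~(ii) and Schur's Lemma, $h^0$ and $h^2$ are at most $1$, and both
  vanish if the two sheaves are not geometrically isomorphic. This
  proves the assertions about $Q$.

  It remains to bound $\deg(P)\leq h^1$. Let $R=\rank(\sG)$, so that
  $1\leq R\leq r^2$. By~(iv), we have
  $\swan_x(\sG)\leq R(\swan_x(\sF_1)+\swan_x(\sF_2))$ for every $x$.
  Hence~(iii) and~\eqref{eq-ramif} give
  \[
  h^1\leq 2+R\bigl(2g-2+3(c-g-1)\bigr)\leq R\bigl(3(c-1)-g\bigr)
  \leq d.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-lisse}]
  Choose one sheaf $\sF$ in each class. The function $t_{\sF}$ is not
  identically zero. Indeed, take any $m$ with $U(k_m)$ non-empty, and
  let $\Phi$ be the Frobenius acting on the stalk at some
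  $x\in U(k_m)$. As $\Phi$ is invertible, the identity is a linear
  combination of its positive powers, so
  $t_{\sF,k_{m\nu}}(x)=\Tr(\Phi^{\nu})\neq 0$ for some $\nu\geq 1$.

  By Lemma~\ref{lm-rs}, the functions $t_{\sF}$ satisfy the hypotheses
  of Theorem~\ref{th-ortho}. With~\eqref{eq-M}, we conclude that
  \[
  |\lissei_r(U/k,c)|\leq M(d+2)\leq(2q)^{d+g+4}
  =(2q)^{3(c-1)r^2+4}.\qedhere
  \]
\end{proof}

\section{Comments}\label{sec-comments}

(1) The exponent in Theorem~\ref{th-counting} is optimal up to a
constant factor. Let $Y/k$ be a smooth projective geometrically
connected curve of genus $g\geq 2$, and fix $r\geq 1$. By a theorem of
Yu~\cite[Th.~1.1]{yu}, the number of isomorphism classes of irreducible
lisse sheaves of rank $r$ on $Y\times\bar{k}$ fixed by the $m$-th power
of Frobenius is asymptotic to $|k_m|^{(g-1)r^2+1}$ as $m\to+\infty$.
Each of them descends to a lisse sheaf on $Y\times k_m$ with
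determinant of finite order (see~\cite[\S 2.1]{yu}
and~\cite[\S 4]{esnault-kerz}). That sheaf is pointwise pure of weight
$0$ by~\cite[Th.~VII.6]{lafforgue}, and its conductor is $g+r$. Taking
$g=h+1$ and $r=2h$ for an integer $h\geq 1$, we find
$$
|\mexti_{Y\times k_m}(k_m,3h+1)|\geq(1+o(1))\,|k_m|^{4h^3+1}.
$$
This does not settle the order of the exponent for a fixed curve such
as $\Aa^1$.

(2) It is instructive to compare the proof with the tensor power method
of~\cite{tao}. The multisets supported on $\Omega_1$ contribute to
$a_n(t_{\sF_1},t_{\sF_2})$ the quantity
$$
\frac{1}{n!}\Bigl(\sum_{x\in U(k)}t_{\sF_1,k}(x)
\overline{t_{\sF_2,k}(x)}\Bigr)^n.
$$
Up to normalization, this is the inner product of the $n$-th tensor
powers of the two trace functions. That method shows, through the
Riemann Hypothesis, that it is small enough once $n$ has size about
$d^2$. Here the multisets involving extensions of $k$ cancel it exactly
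as soon as $n>d$. This accounts for the change from $c^6$ to $c^3$.

(3) Suppose that one omits from~\eqref{eq-conductor} the points of
$Y-X$ where $\sF$ is unramified. The result is the conductor, in our
sense, of the middle extension of $\sF$ to $Y$. This extension
determines $\sF$, and it lies in $\mext_Y(k)$, because a lisse sheaf
which is pure on a dense open set is pure~\cite[\S 1.8]{weilii}. Hence
Theorem~\ref{th-counting} for $Y$ gives the same bound under this
convention.

\section{Trace norms and random signs}\label{sec-random}

We follow the method of~\cite[\S 5]{fkm}. Since
Theorem~\ref{th-counting} holds for all $c$, large conductors need no
separate treatment.

\begin{proof}[Proof of Theorem~\ref{th-norm}]
  Let the values $\varphi(x)$, $x\in k$, be independent uniform random
  signs, and put $S(\sF)=\sum_{x\in k}t_{\sF,k}(x)\varphi(x)$ for
  $\sF\in\mext_{\Aa^1}(k)$. By Schur's Lemma and purity, geometrically
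  isomorphic sheaves have trace functions which differ by a factor of
  modulus $1$. So $|S(\sF)|$ depends only on the geometric class of
  $\sF$.

  Let $\cond(\sF)=c$. Then $|t_{\sF,k}(x)|\leq\rank(\sF)\leq c$ for all
  $x\in k$, including the singular points~\cite[Lemme~1.8.1]{weilii}.
  By Hoeffding's inequality for the real and imaginary parts, the
  probability that $|S(\sF)|\geq\beta$ is at most
  $4\exp(-\beta^2/(4qc^2))$. For $\beta=8c^{5/2}\sqrt{q\log q}$, this
  equals $4q^{-16c^3}$. By Theorem~\ref{th-counting}, the sum of these
  probabilities over all classes is at most
  $$
  \sum_{c\geq 1}4q^{12c^3-16c^3}\leq 4\sum_{c\geq 1}16^{-c}<1.
  $$
  Hence some $\varphi$ satisfies
  $|S(\sF)|\leq 8\cond(\sF)^{5/2}\sqrt{q\log q}$ for every $\sF$.
  Multiplying any decomposition~\eqref{eq-decomp} by $\varphi$ and
  summing over $k$, we get
  $$
  q\leq 8\sqrt{q\log q}\,\Bigl(\sum_i|\lambda_i|\cond(\sF_i)^{5/2}
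  +\sum_{a\in k}|\mu_a|\Bigr),
  $$
  and the result follows for all $s\geq 5/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon} N. Alon, \emph{Perturbed identity matrices have high
    rank: proof and applications}, Combin. Probab. Comput. 18 (2009),
  3--15.

\bibitem{btz} F. Brumley, J. Thorner and A. Zaman, \emph{Zeros of
    Rankin--Selberg $L$-functions at the edge of the critical strip},
  with an appendix by C. J. Bushnell and G. Henniart, arXiv:1804.06402.

\bibitem{sga} P. Deligne, \emph{Cohomologie \'etale} (SGA
  $4\frac{1}{2}$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem{weilii} P. Deligne, \emph{La conjecture de Weil, II}, Publ.
  Math. IH\'ES 52 (1980), 137--252.

\bibitem{dk} W. Duke and E. Kowalski, \emph{A problem of Linnik for
    elliptic curves and mean-value estimates for automorphic
    representations}, Invent. Math. 139 (2000), 1--39.

\bibitem{esnault-kerz} H. Esnault and M. Kerz, \emph{A finiteness
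    theorem for Galois representations of function fields over finite
    fields (after Deligne)}, Acta Math. Vietnam. 37 (2012), 531--562;
  arXiv:1208.0128.

\bibitem{fkm} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{Counting
    sheaves using spherical codes}, Math. Res. Lett. 20 (2013),
  305--323; arXiv:1210.0851.

\bibitem{katz-gkm} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and
    monodromy groups}, Ann. of Math. Studies 116, Princeton Univ.
  Press, 1988.

\bibitem{lafforgue} L. Lafforgue, \emph{Chtoucas de Drinfeld et
    correspondance de Langlands}, Invent. Math. 147 (2002), 1--241.

\bibitem{lp} J. D. Lichtman and A. Pascadi, \emph{Density theorems for
    $\mathrm{GL}_n$ via Rankin--Selberg $L$-functions},
  arXiv:2408.13682.

\bibitem{tao} T. Tao, \emph{A cheap version of the
    Kabatjanskii--Levenstein bound for almost orthogonal vectors}, blog
  post, \texttt{terrytao.wordpress.com}, 18 July 2013.

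\bibitem{yu} H. Yu, \emph{Comptage des syst\`emes locaux $\ell$-adiques
    sur une courbe}, Ann. of Math. 197 (2023), 423--531;
  arXiv:1807.04659.

\end{thebibliography}

\end{document}
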